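\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\let\phi=\varphi
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{Sequentializing cellular automata\\ on subshifts and with arbitrary block rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Kari, Salo and Worsch determined which cellular automata on a full shift
  can be computed in place by one sweep of a bijective block rule. On every
  transitive subshift of finite type, we give decidable characterizations
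  both for bijective rules, which answers their question, and for arbitrary
  rules, which is new already on full shifts. For bijective rules we also
  find the optimal block length, and we extend decidability to all sofic
  shifts. Both problems are undecidable in every dimension greater than one.
\end{abstract}

\section{Introduction}

A sequential machine that overwrites a configuration with its image under a
cellular automaton (CA) destroys data that it may need a moment later. If it
has no memory besides the tape, it has to keep this data in the cells that it
is currently working on. Kari, Salo and Worsch~\cite{KSW} model this by a block
rule that is applied once at every position, from left to right. A CA is a
\emph{sweeper} if it is the limit of such sweeps as their starting point moves
to the left. It is a \emph{slider} if a bijective rule leads to the
configuration when run backwards, and to its image when run forwards. Their
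main theorem says that a CA $f$ on a full shift is a slider if and only if it
is left-closing and $1/\lambda_f$ is an integer, where $\lambda_f$ is an index
of information flow that goes back to~\cite{Kari96}. They ask for the
corresponding result on transitive subshifts of finite type (SFTs), and they
propose non-bijective rules, bounds on the block length and higher dimensions
for further study.

We take up these four problems. On a transitive SFT, the sliders are the
left-closing CA that act on the dimension group as division by a positive
integer (Theorem~\ref{thm:slider}). For arbitrary block rules, we extend
$\lambda_f$ to all CA. On a mixing SFT, a CA is a sweeper if $\lambda_f<1$, it
is not a sweeper if $\lambda_f>1$, and for $\lambda_f=1$ it is a sweeper exactly
when it is a slider. In the transitive case it must also preserve the cyclic
classes (Theorem~\ref{thm:sweeper}). In particular, every non-surjective CA on
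a full shift is a sweeper, wherever its neighborhood lies, and there are
reversible CA that can be swept only by non-bijective rules.

The proofs give the least block length of every slider, and on full shifts that
of every sweeper. They lead to a sharp upper bound for sliders
(Theorem~\ref{thm:bound}) and to decision procedures for both classes. Being a
slider remains decidable on all sofic shifts, transitive or not
(Theorem~\ref{thm:sofic}). In higher dimensions no decidable characterization
exists, even on full shifts (Theorem~\ref{thm:undecidable}).

Our main tool is the minimal Mealy automaton that computes $f$ with a given
delay. Its states take the place of the stairs of~\cite{Kari96,KSW}. We also
use the action of closing maps on Krieger's dimension group~\cite{Krieger,BMT},
the Welch indices~\cite{Hedlund}, and a linear algebra method of Czeizler and
Kari~\cite{CK}. Bijective block rules on SFTs have been linked to the dimension
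group by Salo~\cite{Salo}: applied in parallel at periodically spaced
positions, they generate the inert part of the stabilized automorphism group of
a mixing SFT.

\subsection{Preliminaries}

Intervals are intervals of integers, $x_D$ is the restriction of $x$ to $D$,
and $\sigma(x)_i=x_{i+1}$. A CA on a subshift $X\subseteq S^\Z$ is a map
$f:X\to X$ of the form
\[
  f(y)_i=\phi(y_{[i-m,i+a]}),\qquad m,a\geq 0 .
\]
We always take $a$ as small as possible, and we also apply $\phi$ to longer
words, which it shortens by $m+a$. The CA is \emph{left-closing} if distinct
configurations that agree on some $[i,\infty)$ have distinct images.

Until Section~\ref{sec:sofic}, $X$ is the set of bi-infinite paths in a finite
strongly connected directed graph with vertex set $V$, edge set $S$ and
adjacency matrix $A$. Every transitive SFT is conjugate to such an $X$, and
full shifts are the case $|V|=1$. The set of paths of length $n$ is $P_n$, with
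$P_0=V$. A path $w$ has a source $s(w)$, a target $t(w)$ and the \emph{type}
$(s(w),t(w))$. Inequalities between matrices are entrywise.

Let $\beta$ be the spectral radius of $A$, and fix positive vectors $l,r$ with
$lA=\beta l$, $Ar=\beta r$ and $lr=1$. For finite sets $W,W'$ of objects that
have types, $WW'$ is the set of pairs $ww'$ with $t(w)=s(w')$, and such a pair
has type $(s(w),t(w'))$. We put $\|W\|=\sum_{w\in W}l_{s(w)}r_{t(w)}$. Then
\begin{equation}\label{eq:weight}
  \|SW\|=\|WS\|=\beta\|W\| \qquad\text{and}\qquad \|P_n\|=\beta^n .
\end{equation}

Let $p$ be the period of the graph and let $V_c$, $c\in\Z/p\Z$, be its cyclic
classes, so that edges lead from $V_c$ to $V_{c+1}$. A type is
\emph{$n$-admissible} if it lies in some $V_c\times V_{c+n}$. The CA $f$
\emph{preserves phase} if $s(f(y)_0)$ and $s(y_0)$ are always in the same
class. This is automatic if $X$ is mixing, that is, if $p=1$. We use three
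standard facts, see Sections~4.4, 4.5 and~8.1 of~\cite{LM}.
\begin{itemize}
\item[(F1)] If $(I,J)$ is not $n$-admissible then $A^n_{IJ}=0$. Along the
  remaining $n$ we have $A^n_{IJ}=(p\,r_Il_J+o(1))\beta^n$.
\item[(F2)] Only $o(\beta^n)$ paths of length $n$ avoid a given subpath.
\item[(F3)] Under a surjective CA on $X$, distinct configurations that differ
  in finitely many positions have distinct images.
\end{itemize}
Let $n_0\geq0$ be least such that $A^n_{IJ}>0$ for all $n\geq n_0$ and all
$n$-admissible $(I,J)$. For full shifts $n_0=0$.

\section{Sliders and sweepers}

\subsection{Definition of sliders and sweepers}

The following definitions are those of~\cite{KSW}, read on an arbitrary
subshift $X$.

\begin{definition}
  A \emph{block rule of length $n+1$} is a map $\chi:X\to X$ that replaces
  $x_{[0,n]}$ by a word $\chi(x_{[0,n]})$ depending only on $x_{[0,n]}$, and
  keeps all other cells. We write
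  \[
    \chi^i=\sigma^{-i}\circ\chi\circ\sigma^i,\qquad
    \chi^{[i,j)}=\chi^{j-1}\circ\dots\circ\chi^i,\qquad
    \chi^{i+}=\lim_{j\to\infty}\chi^{[i,j)} .
  \]
  If $\chi$ has an inverse $\xi$, then
  $\xi^{0-}=\lim_{i\to-\infty}(\chi^{[i,0)})^{-1}$, and we say that $x$
  \emph{represents} the pair $(\xi^{0-}(x),\chi^{0+}(x))$.
\end{definition}

\begin{definition}
  A CA $f$ is the \emph{sweeper} of $\chi$ if
  $\lim_{i\to-\infty}\chi^{i+}(y)=f(y)$ for all $y\in X$. It is the
  \emph{slider} of a bijective $\chi$ if the represented pairs form the graph
  of $f$.
\end{definition}

Every continuous map $X\to X$ that changes only a fixed finite set of cells is
a translate $\chi^k$ of a block rule, and translating the rule affects neither
notion. So the local homeomorphisms of~\cite{KSW} are covered, and both notions
are invariant under conjugacy.

If $x$ represents $(y,z)$, then $\sigma(\chi(x))$ represents
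$(\sigma(y),\sigma(z))$. Hence the image of $\xi^{0-}$ is a subshift. It
contains every word of $X$, because $\xi^{0-}$ does not touch $[n,\infty)$.
Thus $\xi^{0-}$ is onto, and $f$ is the slider of $\chi$ if and only if
$f\circ\xi^{0-}=\chi^{0+}$.

\subsection{The Mealy automaton of residuals}

Just before $\chi$ is applied at position $0$, the window $[0,n)$ has to hold
all that is still needed of $y_{(-\infty,n)}$. We describe this information by
the usual Myhill--Nerode construction.

\begin{definition}
  The \emph{residual} $\rho_n(y)$ is the function
  \[
    u\mapsto f(y_{(-\infty,n)}\cdot u)_{[0,\infty)}
  \]
  on the right-infinite paths $u$ that start at $J=s(y_n)$. For $n\geq a$ all
  its values start at $I=t(f(y)_{-1})$, and we give it the type $(I,J)$. We
  then write $Q_n=\rho_n(X)$, and $K_n$ is the matrix that counts the elements
  of $Q_n$ by type.
\end{definition}

The residual $\rho_n(y)$ depends only on the path $y_{[-m,n)}$, so $Q_n$ is
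finite. We also call it the residual of that path. For a path $z$ and a
residual $q$ we identify $zq$ with the function $u\mapsto z\cdot q(u)$. For
$n\geq a$ we have
\[
  \rho_n(y)(y_nu)=\rho_{n+1}(y)(u)=f(y)_0\cdot\rho_n(\sigma y)(u).
\]
So if $\mu_n(qe)$ denotes the function $u\mapsto q(eu)$, then
\[
  \mu_n:Q_nS\to SQ_n
\]
is a type-preserving map with image $Q_{n+1}$. In particular
\begin{equation}\label{eq:mono}
  K_{n+1}\leq K_nA\qquad\text{and}\qquad K_{n+1}\leq AK_n .
\end{equation}
Therefore the numbers $\kappa_n=\beta^{-n}\|Q_n\|=\beta^{-n}\,lK_nr$ do not
increase with $n$, and we define
\[
  \lambda_f=\lim_{n\to\infty}\kappa_n .
\]

We view $\mu_n$ as a Mealy automaton: if $\mu_n(qe)=bq'$, then in state $q$ it
reads $e$, writes $b$ and moves to $q'$.

\begin{lemma}\label{lem:forget}
  Let $n\geq a$ and $i\leq -m$. On input $y_{[i,n)}$ the automaton $\mu_n$ ends
  in $\rho_n(y)$, from every state in which it can read this input. Hence the
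  automaton is strongly connected, and its only bi-infinite run on input $y$
  is $(\rho_n(\sigma^jy))_{j\in\Z}$, with output $f(y)$.
\end{lemma}

\begin{proof}
  The starting state is $\rho_n(\sigma^{i-n}y')$ for some $y'$, which we may
  change on $[i,\infty)$ so that it agrees with $y$ there. The run then ends in
  $\rho_n(y')=\rho_n(y)$. The remaining claims follow, the first one because
  the graph is strongly connected.
\end{proof}

\begin{lemma}\label{lem:closing}
  \begin{itemize}
  \item[(a)] The map $\mu_n$ is injective iff it is surjective iff
    $\kappa_{n+1}=\kappa_n$. In this case all $\mu_{n+k}$, $k\geq0$, are
    bijective and $K_{n+k}=A^kK_n=K_nA^k$.
  \item[(b)] The CA $f$ is left-closing iff $\mu_n$ is bijective for some
    $n\geq a$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) By~\eqref{eq:weight}, each of the three conditions says that
  $\|Q_{n+1}\|=\beta\|Q_n\|$. If they hold, then both inequalities
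  in~\eqref{eq:mono} are equalities. Moreover $Q_{n+1}=SQ_n$, and
  $\mu_{n+1}(bqe)=b\,\mu_n(qe)$ shows that $\mu_{n+1}$ is bijective.

  (b) Let $\mu_n$ be bijective, and let $y,y'$ agree far to the right and have
  the same image. Their runs agree far to the right and have the same output.
  Working leftwards with $\mu_n^{-1}$ we get $y=y'$.

  Conversely, let $f$ be left-closing. By compactness there is $k\geq0$ such
  that $y_{[1,\infty)}=y'_{[1,\infty)}$ and
  $f(y)_{[-k,\infty)}=f(y')_{[-k,\infty)}$ force $y_0=y'_0$. Put $n=k+m+a$ and
  suppose $\rho_{n+1}(y)=\rho_{n+1}(y')$. We may assume that $y$ and $y'$ agree
  on $[n+1,\infty)$. Then their images agree on $[0,\infty)$, so $y$ and $y'$
  agree on $[k,\infty)$. As $\rho_n(y)$ is determined by $f(y)_{[0,n-a)}$ and
  $y_{[k,n)}$, we get $\rho_n(y)=\rho_n(y')$ and $y_n=y'_n$. So $\mu_n$ is
  injective.
\end{proof}

For a left-closing CA on a full shift and large $j$, the same argument shows
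that $\rho_{3j}(y)$ and the right stair $(y_{[j,3j)},f(y)_{[0,2j)})$ determine
each other. So our $\lambda_f$ extends the index of~\cite{KSW}.

\subsection{Relation between sliders and sweepers}

Let $\chi$ be a block rule of length $n+1$. On our $X$, this is the same as a
type-preserving map $P_{n+1}\to P_{n+1}$. For $w\in P_n$ let $\theta(w)$ be the
function $u\mapsto\chi^{0+}(wu)$, where $w$ is placed on $[0,n)$. If
$\chi(we)=bw'$, then $\theta(w)(eu)=b\cdot\theta(w')(u)$. So if $n\geq a$ and
$\theta(w)\in Q_n$, then $\theta(w)$ has the type of $w$, and
\begin{equation}\label{eq:theta}
  \theta(w')\in Q_n,\qquad \mu_n(\theta(w)e)=b\,\theta(w').
\end{equation}

\begin{lemma}\label{lem:necessary}
  Let $f$ be the sweeper of $\chi$. If $w=\chi^{[i,0)}(y)_{[0,n)}$ for
  infinitely many $i<0$, then $\theta(w)=\rho_n(y)$. Consequently $n\geq a$ and
  $K_n\leq A^n$.
\end{lemma}

\begin{proof}
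  The map $\chi^{[i,0)}$ neither reads nor writes $[n,\infty)$. So
  $\chi^{i+}(y_{(-\infty,n)}u)$ equals $\theta(w)(u)$ on $[0,\infty)$ for
  infinitely many $i$, which gives the first claim. Every $y$ has such a $w$.
  The first symbol of $\theta(w)(u)$ depends only on $w$ and the first symbol of
  $u$, so $f(y)_0$ depends only on $y_{(-\infty,n]}$. Since paths can be glued
  at a common vertex, it depends only on $y_{[-m,n]}$, and $n\geq a$. Finally,
  every $q\in Q_n$ is $\theta(w)$ for a path $w$ of the same type.
\end{proof}

For full shifts, the equivalence of (i) and (iii) below is proved
in~\cite{KSW}. Our last step is a weighted form of the counting argument used
there.

\begin{lemma}\label{lem:relation}
  For bijective $\chi$ the following are equivalent:
  \textup{(i)} $f$ is the slider of $\chi$;
  \textup{(ii)} $n\geq a$ and $\theta(P_n)\subseteq Q_n$;
  \textup{(iii)} $f$ is the sweeper of $\chi$.
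  In this case $\chi^{i+}(y)$ agrees with $f(y)$ on $[i+n+m,\infty)$.
\end{lemma}

\begin{proof}
  Assume (i). Since $\xi^{0-}$ neither reads nor writes $[n,\infty)$, we have
  $\theta(x_{[0,n)})=\rho_n(\xi^{0-}(x))$ for all $x$. As $\xi^{0-}$ is onto,
  $n\geq a$ follows as in the previous proof, and (ii) holds.

  Assume (ii). By~\eqref{eq:theta} every sweep simulates $\mu_n$, so
  Lemma~\ref{lem:forget} gives the last claim, and with it (iii). For $x\in X$
  the configurations $x^{(i)}=(\chi^{[i,0)})^{-1}(x)$ tend to $\xi^{0-}(x)$, and
  $\chi^{0+}(x)=\chi^{i+}(x^{(i)})$ agrees with $f(x^{(i)})$ on
  $[i+n+m,\infty)$. Letting $i\to-\infty$ gives (i).

  Assume (iii). Then $n\geq a$, and $W=\theta^{-1}(Q_n)$ satisfies
  $\chi(WS)\subseteq SW$ by~\eqref{eq:theta}. As $\chi$ is injective and
  preserves types, \eqref{eq:weight} gives $\chi(WS)=SW$. So a sweep whose
  window starts outside $W$ never enters $W$. If some $w\in P_n$ is not in $W$,
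  take $y$ in which $w$ occurs at infinitely many negative positions. Infinitely
  many of the sweeps starting there reach $[0,n)$ with the same window
  $w'\notin W$. This contradicts Lemma~\ref{lem:necessary}.
\end{proof}

\subsection{Characterization of sliders}

We first settle the problem for each block length separately.

\begin{lemma}\label{lem:exactslider}
  A CA $f$ is the slider of a block rule of length $n+1$ if and only if
  $n\geq a$, the map $\mu_n$ is bijective, and $A^n=NK_n$ for a positive integer
  $N$. In this case $N=1/\lambda_f$.
\end{lemma}

\begin{proof}
  Let $f$ be the slider of $\chi$. Then $n\geq a$ and $\theta$ maps $P_n$ into
  $Q_n$. Put $N(q)=|\theta^{-1}(q)|$. For $bq'\in SQ_n$, count the
  $\chi$-preimages of the paths $bw'$ with $\theta(w')=q'$. By~\eqref{eq:theta}
  this gives
  \[
    N(q')=\sum_{\mu_n(qe)=bq'}N(q).
  \]
  So $N(q)$ does not decrease along transitions. By strong connectivity it is a
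  constant $N\geq1$. Then $A^n=NK_n$, and each of the sums has exactly one term,
  which means that $\mu_n$ is bijective. Also $\lambda_f=\kappa_n=1/N$.

  Conversely, choose a bijection $\iota:Q_n\times\{1,\dots,N\}\to P_n$ such that
  $\iota(q,k)$ has the type of $q$. Put $\chi(\iota(q,k)e)=b\,\iota(q',k)$
  whenever $\mu_n(qe)=bq'$. This is a bijective block rule with
  $\theta(\iota(q,k))=q$, and Lemma~\ref{lem:relation} applies.
\end{proof}

To remove $n$ from this condition we recall the dimension group,
see~\cite{Krieger} and \cite[Section~7.5]{LM}. We use the version adapted to
left-closing maps. A \emph{$k$-ray} is a set
$\{y'\in X\mid y'_{[k,\infty)}=y_{[k,\infty)}\}$ with $y\in X$, and its
\emph{vertex} is $s(y_k)$. A finite union $U$ of rays is a disjoint union of
$k$-rays for all sufficiently negative $k$. Let the column vector
$v_k(U)\in\Z^V$ count them by vertex. Then $v_{k-1}(U)=Av_k(U)$.

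\begin{definition}
  The \emph{dimension group} $D$ consists of the sequences $(v_k)$ in $\Z^V$
  that are defined for all sufficiently negative $k$ and satisfy $v_{k-1}=Av_k$.
  Two sequences are identified if they agree for all sufficiently negative $k$.
  We write $[U]=(v_k(U))$.
\end{definition}

The classes of rays generate $D$. It is classical that closing maps act on
$D$~\cite{BMT}. We need to know that the action is given by $K_n$.

\begin{lemma}\label{lem:action}
  Let $f$ be left-closing. Then $f$ maps every ray $R$ onto a finite union of
  rays, and there is a unique endomorphism $f_*$ of $D$ with $f_*[R]=[f(R)]$ for
  all rays $R$. If $\mu_n$ is bijective, then $f_*$ maps $(v_k)$ to
  $(K_nv_{k+n})$.
\end{lemma}

\begin{proof}
  Let $\mu_n$ be bijective. Since $K_n$ commutes with $A$, the formula defines
  an endomorphism of $D$. For sufficiently negative $k$, split $R$ into
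  $(k+n)$-rays, and split these according to $q=\rho_n(\sigma^ky)$. A
  $(k+n)$-ray with vertex $J$ has one non-empty piece for each $q\in Q_n$ with
  $t(q)=J$. On this piece $f(y)_{[k,\infty)}$ is constant. We can run $\mu_n$
  backwards from $q$ along any left-infinite output path ending at $s(q)$, so by
  Lemma~\ref{lem:forget} every such path occurs as $f(y)_{(-\infty,k)}$. The
  image of the piece is therefore a $k$-ray with vertex $s(q)$. These images are
  disjoint, because $f$ is injective on $R$. Hence $v_k(f(R))=K_nv_{k+n}(R)$.
\end{proof}

\begin{theorem}\label{thm:slider}
  A CA $f$ on a transitive SFT is a slider if and only if it is left-closing
  and $Nf_*=\ID$ on the dimension group for some positive integer $N$. In this
  case $N=1/\lambda_f$.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:closing} and~\ref{lem:exactslider}, sliders are
  left-closing. So let $f$ be left-closing and $\mu_n$ bijective. The vector
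  $v_{-k}$ of a $0$-ray with vertex $J$ is column $J$ of $A^k$. By
  Lemma~\ref{lem:action}, $Nf_*=\ID$ therefore holds iff $(NK_n-A^n)A^k=0$ for
  all large $k$. This says that $NK_{n+k}=A^{n+k}$ for all large $k$. Since a
  block rule can be lengthened by idle cells, Lemma~\ref{lem:exactslider}
  completes the proof.
\end{proof}

On a full shift, $f_*$ is multiplication by $\lambda_f$, and we recover the
theorem of~\cite{KSW}.

\begin{example}\label{ex:golden}
  The golden mean shift has
  $A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and
  $D\cong\Z^2$, which forces $N=1$. Its sliders are the left-closing CA that act
  trivially on $D$. The left shift has $K_n=A^{n-1}$ and
  $\lambda_\sigma=1/\beta$, so here it is not a slider.
\end{example}

\subsection{Characterization of sweepers}

We now prove a converse of Lemma~\ref{lem:necessary}. The difficulty is that
the sweep may start with a window whose type is not the type of any residual.

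\begin{lemma}\label{lem:exactsweeper}
  Let $n\geq a+n_0$ and $K_n\leq A^n$. Then $f$ is the sweeper of a block rule
  $\chi$ of length $n+1$ such that $\chi^{i+}(y)$ agrees with $f(y)$ on
  $[i+2n+m,\infty)$.
\end{lemma}

\begin{proof}
  All types in $Q_n$ are $n$-admissible, so $f$ preserves phase. Let
  $B=P_{n-a}Q_a\supseteq Q_n$. Every vertex is the target of an element of
  $Q_a$, and $n-a\geq n_0$. So the types occurring in $B$ are exactly the
  $n$-admissible ones, as are those occurring in $P_n$.

  Extend $\mu_n$ to $\mu:BS\to SB$ by $\mu(zqe)=z\,\mu_a(qe)$. An input $v$ of
  length $n-a$ takes the state $zq$ to the function $u\mapsto q(vu)$, which is
  in $Q_n$. Define the \emph{defect} of $g\in B$ as the least $k$ such that all
  inputs of length $k$ take $g$ into $Q_n$. It is at most $n-a$.

  Choose a type-preserving injection $\iota:Q_n\to P_n$, and extend it to any
  type-preserving map $\iota:B\to P_n$. Define $\gamma:P_n\to B$ by
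  $\gamma(\iota(q))=q$ for $q\in Q_n$. For every other $w$, let $\gamma(w)$ have
  the least defect among the elements of $B$ with the type of $w$. Then the
  defect of $\gamma(\iota(g))$ is at most that of $g$, for all $g\in B$. Put
  \[
    \chi(we)=b\,\iota(g),\qquad\text{where }\mu(\gamma(w)e)=bg .
  \]
  This preserves types, so it is a block rule. Let $w$ be the current window of
  a sweep. As long as the defect of $\gamma(w)$ is positive, it drops at every
  step. After at most $n-a$ steps we have $\gamma(w)\in Q_n$, and from then on
  the sweep simulates $\mu_n$. By Lemma~\ref{lem:forget} its output is correct
  after $n+m$ further steps.
\end{proof}

On a full shift, $f$ is thus the sweeper of a rule of length $n+1$ if and only
if $n\geq a$ and $|Q_n|\leq|S|^n$. In general, the inequality $K_n\leq A^n$
persists as $n$ grows, by~\eqref{eq:mono}, so we know the least block length up
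to the additive constant $n_0$.

\begin{lemma}\label{lem:slack}
  If $f$ preserves phase and $\lambda_f<1$, then $K_n\leq A^n$ for all large $n$.
\end{lemma}

\begin{proof}
  Fix $k$ with $\kappa_k<1$. For some class $V_c$, the residuals with source in
  $V_c$ contribute an amount $\kappa<1/p$ to $\kappa_k$. Let $(I,J)$ be
  $n$-admissible. Write $n=k_1+k+k_2$ with $|k_1-n/2|\leq p$, so that the paths
  of length $k_1$ from $I$ end in $V_c$. By~\eqref{eq:mono} and (F1),
  \[
    (K_n)_{IJ}\leq (A^{k_1}K_kA^{k_2})_{IJ}
    =\sum_{q\in Q_k}A^{k_1}_{I,s(q)}A^{k_2}_{t(q),J}
    =(p\kappa+o(1))\,p\,r_Il_J\beta^n .
  \]
  This is less than $A^n_{IJ}$ for large $n$. The other entries of $K_n$ vanish
  because $f$ preserves phase.
\end{proof}

\begin{theorem}\label{thm:sweeper}
  A CA $f$ on a transitive SFT is a sweeper if and only if
  \begin{itemize}
  \item[(a)] $f$ preserves phase and $\lambda_f<1$, or
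  \item[(b)] $f$ is left-closing and $f_*=\ID$, that is, $f$ is a slider with
    $\lambda_f=1$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Condition (a) is sufficient by Lemmas~\ref{lem:exactsweeper}
  and~\ref{lem:slack}, and (b) is sufficient by Theorem~\ref{thm:slider} and
  Lemma~\ref{lem:relation}. Conversely, a sweeper has $K_n\leq A^n$ for some
  $n\geq a$. So it preserves phase, and
  $\lambda_f\leq\kappa_{n+1}\leq\kappa_n\leq1$. If $\lambda_f=1$, then
  $\kappa_n=1$ forces $K_n=A^n$, and $\kappa_{n+1}=\kappa_n$ forces $\mu_n$ to
  be bijective. So $f$ is a slider by Lemma~\ref{lem:exactslider}.
\end{proof}

It remains to express $\lambda_f$ through the local rule. For a non-empty path
$z$ and $v\in P_{m+a}$, let
\[
  H(z,v)=\frac1{l_{s(z)}}\sum_w l_{s(w)},\qquad L_f=\sup_{z,v}H(z,v),
\]
where $w$ runs over the paths that end in $v$ and satisfy $\phi(w)=z$. On a
full shift, $H(z,v)$ is the number of these paths, and for surjective $f$ the
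number $L_f$ is the left Welch index of $\phi$. The next proof adapts the
argument of Welch~\cite[Section~14]{Hedlund}; see~\cite{Boyle} for related
multipliers of maps between sofic shifts.

For $q\in Q_n$ let $h(q)=\beta^{-m}l_{s(q)}^{-1}\sum_w l_{s(w)}$, where $w$
runs over the paths in $P_{m+n}$ with residual $q$. Here we regard the sets
$Q_n$ as disjoint, and we put $h=0$ on $SQ_n\setminus Q_{n+1}$. Summing over
all paths gives
\begin{equation}\label{eq:total}
  \sum_{q\in Q_n}l_{s(q)}\,h(q)\,r_{t(q)}=\beta^n .
\end{equation}
Splitting off the last edge of $w$, or the first one, gives for $q'\in Q_n$
\begin{equation}\label{eq:h}
  h(bq')=\sum_{\mu_n(qe)=bq'}h(q),\qquad
  h(q')=\sum_{t(b)=s(q')}\frac{l_{s(b)}}{\beta\, l_{s(q')}}\,h(bq').
\end{equation}
The coefficients in the last sum are positive and add up to $1$.

\begin{lemma}\label{lem:welch}
  If $f$ is not surjective, then $\lambda_f=0$. If $f$ is surjective, then
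  $\lambda_f=\beta^m/L_f$, and this algebraic number can be computed from
  $\phi$.
\end{lemma}

\begin{proof}
  The elements of $Q_n$ have the form $zq$ with $q\in Q_a$ and $z$ a path that
  occurs in $f(X)$. So the first claim follows from (F2).

  Let $f$ be surjective. By (F3), the paths counted in $H(z,v)$ have distinct
  prefixes of length $m+a$. Let $C(z,v)$ be the set of these prefixes. The pair
  $(s(z),C(z,v))$ determines $H(z,v)$, and together with $b$ it determines the
  pair belonging to $bz$. So $H$ has finitely many values, and a finite search
  finds them.

  The paths counted in $H(z,v)$ share one residual $q$, so
  $H(z,v)\leq\beta^mh(q)$. Conversely, append a fixed path $ev$ with
  $v\in P_{m+a}$ to the paths counted in a given $h(q)$. The results share one
  image $z$, so $\beta^mh(q)\leq H(z,v)$. Hence $h$ attains a maximum, and this
  maximum is $\beta^{-m}L_f$.

  Fix a path $w_0$ whose residual has maximal $h$. By~\eqref{eq:h}, adding an
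  edge at either end preserves this property, so every path that contains $w_0$
  has it. By (F2), all but $o(\beta^n)$ elements of $Q_n$ have maximal $h$. Now
  \eqref{eq:total} gives $\beta^{-m}L_f\kappa_n\to1$.
\end{proof}

\begin{corollary}\label{cor:full}
  A CA on $S^\Z$ with neighborhood $[-m,a]$ is a sweeper if and only if it is
  not surjective, or its left Welch index exceeds $|S|^m$, or this index equals
  $|S|^m$ and the CA is left-closing.
\end{corollary}

\begin{example}
  Let $S=\{0,1\}\times\{0,1,2\}$, and let $f$ shift the binary track to the
  right and the ternary track to the left. This reversible CA has
  $\lambda_f=2/3$, and it is not a slider, as observed in~\cite{KSW}. But $a=1$,
  and $\rho_1(y)$ consists of the bits of $y_{-1}$ and $y_0$. Since
  $|Q_1|=4\leq6$, it is the sweeper of a rule of length $2$. So the equivalence
  of sliders and sweepers in~\cite{KSW}, and the decision procedure for sweepers
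  derived from it, apply only to bijective rules.
\end{example}

\begin{example}
  The left shift of Example~\ref{ex:golden} is a sweeper. On the other hand, let
  $f$ exchange the tracks in the product of two golden mean shifts. Then
  $K_n=\Pi A^n$ for a permutation matrix $\Pi$ that fixes $l$ and is not the
  identity. So $\lambda_f=1$, and $K_n\neq A^n$ because $A$ is invertible. This
  involution of radius $0$ is therefore not a sweeper.
\end{example}

\section{Realization of arbitrary CA using LR and RL sweepers}

Right-to-left sweepers are defined symmetrically. On a full shift it is clear
that two sweeps realize every CA, since $\sigma^m\circ f$ can be computed cell
by cell. On an SFT such updates may create forbidden words, but the conclusion
survives.

\begin{theorem}
  A CA on a transitive SFT is a composition of left-to-right and right-to-left
  sweepers if and only if it preserves phase. One sweeper of each kind then
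  suffices.
\end{theorem}

\begin{proof}
  Sweepers of both kinds preserve phase. Conversely, let $f$ preserve phase. If
  $\beta=1$, then the graph is a cycle and $f=\ID$. Let $\beta>1$. The set
  $Q_{n+k}$ of $\sigma^k\circ f$ is the set $Q_n$ of $f$, so
  $\lambda_{\sigma^k\circ f}=\beta^{-k}\lambda_f$. For a large multiple $k$ of
  $p$, Theorem~\ref{thm:sweeper} shows that $\sigma^k\circ f$ is a left-to-right
  sweeper. Applied to the reversed graph, it shows that $\sigma^{-k}$ is a
  right-to-left sweeper.
\end{proof}

\section{Decidability}

Our bounds on block lengths rest on the following standard observation.
Dimension arguments of this kind were used in~\cite{CK} to bound the
neighborhood of the inverse of a reversible CA.

\begin{lemma}\label{lem:nil}
  Consider a family of linear maps of a finite-dimensional space $U$ into
  itself. If all sufficiently long products vanish, then so do all products of
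  length $\dim U$.
\end{lemma}

\begin{proof}
  Let $U_k$ be spanned by the images of the products of length $k$. These spaces
  decrease to $0$, and they stay constant once two consecutive ones are equal.
\end{proof}

\subsection{Transitive subshifts of finite type}

\begin{theorem}\label{thm:bound}
  Every slider on $X$ is the slider of a block rule of length
  $a+|Q_a|\leq a+|P_{m+a}|$.
\end{theorem}

\begin{proof}
  Take $n$ and $N$ as in Lemma~\ref{lem:exactslider}. Since $\mu_n$ is
  bijective, \eqref{eq:h} says that $h(q')$ is a weighted average of the values
  of $h$ at the predecessors of $q'$. By strong connectivity $h$ is constant on
  $Q_n$, and by~\eqref{eq:h} it has the same value on all $Q_{n+j}=P_jQ_n$.

  For a path $z$, let $h_z\in\R^{Q_a}$ be the row vector whose entry at $q$ is
  $h(zq)$ if $zq\in Q_{a+|z|}$, and $0$ otherwise. We have just seen that
  $h_{zw}=h_w$ if $|w|\geq n-a$. Also $h_z\neq0$, since $Q_{n+j}=P_jQ_n$ shows
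  that every path occurs in $f(X)$. For an edge $b$, let $M_b$ be the matrix
  whose entry at $(q,q')$ counts the edges $e$ with $\mu_a(qe)=bq'$.
  By~\eqref{eq:h}, $h_zM_b=h_{zb}$ if $zb$ is a path, and $h_zM_b=0$ otherwise.

  Let $U_I$ be spanned by the differences $h_z-h_{z'}$ with $t(z)=t(z')=I$, and
  let $U=\bigoplus_IU_I$. Then $U$ is invariant under all $M_b$, and all long
  products of these matrices vanish on it. They do not all vanish on any $h_z$.
  So $U_I$ is a proper subspace of the space of vectors supported on
  $\{q\mid s(q)=I\}$, and $\dim U\leq k$ for $k=|Q_a|-|V|$.

  Apply Lemma~\ref{lem:nil} to $h_b-h_{t(b)}\in U$, where $t(b)$ is read as an
  empty path. We get $h_{bw}=h_w$ for all paths $bw$ with $|w|=k$. Hence
  $Q_{a+k+1}=SQ_{a+k}$, and $\mu_{a+k}$ is bijective. By
  Lemma~\ref{lem:closing}, $(NK_{a+k}-A^{a+k})A^j=0$ for large $j$. Since $A$ is
  not nilpotent, this holds already for $j=|V|-1$. So the conditions of
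  Lemma~\ref{lem:exactslider} hold with $a+|Q_a|-1$ in place of $n$.
\end{proof}

The bound $a+|Q_a|$ is attained by reversible CA with large inverse
neighborhoods, of the kind that shows tightness in~\cite{CK}.

\begin{example}
  Let $k\geq2$, $S=\{0,\dots,k\}$ and $f(y)_i=\pi_{y_{i-1}}(y_i)$. Here $\pi_c$
  exchanges $c+1$ and $k$ if $c\leq k-2$, and is the identity otherwise. Then
  $a=0$, the residual $\rho_n(y)$ amounts to the pair
  $(f(y)_{[0,n)},\pi_{y_{n-1}})$, and $|Q_0|=k$. All words occur in the first
  component. By induction on $c\leq k-2$, the word $f(y)_{[i-c,i]}$ determines
  whether $y_i=c$. Hence $|Q_n|=|S|^n$ for $n\geq k-1$, and $f$ is the slider of
  a rule of length $k$. On the other hand, $0\,1\cdots(k-2)$ and $k^{k-1}$ have
  the same image $k^{k-2}$ and different residuals. So $|Q_{k-2}|>|S|^{k-2}$,
  and no shorter rule works, bijective or not.
\end{example}

\begin{theorem}
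  Given a transitive SFT and a CA on it, it is decidable whether the CA is a
  slider, and whether it is a sweeper.
\end{theorem}

\begin{proof}
  A residual is determined by its type and by what it outputs while reading the
  next $m+a$ edges, so $Q_n$, $K_n$ and $\mu_n$ are computable. For sliders,
  check Lemma~\ref{lem:exactslider} at the length given by
  Theorem~\ref{thm:bound}. For sweepers, use Theorem~\ref{thm:sweeper} and
  Lemma~\ref{lem:welch}. Preservation of phase can be read off the local rule,
  and surjectivity is an equality of regular languages.
\end{proof}

\subsection{Sofic shifts}\label{sec:sofic}

Now let $X\subseteq S^\Z$ be any non-empty sofic shift, and let $P_n$ be the
set of its words of length $n$. Extend $\phi$ arbitrarily to $S^{m+a+1}$. Write
$u\equiv u'$ if $u$ and $u'$ occur in the same contexts in the language of $X$.
The words of $X$ fall into a finite, computable set $\Sigma$ of classes $[u]$.
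We put $[u]=0$ for forbidden words, and we make $\Q\Sigma$ an algebra by
$[u][u']=[uu']$. For $\alpha=\sum_{b\in S}[b]$ we have
$\alpha^n=\sum_{w\in P_n}[w]$.

A bijective block rule permutes $P_{n+1}$. It preserves classes, because its
inverse is one of its powers. Conversely, every class-preserving permutation of
$P_{n+1}$ is a bijective block rule.

Let $\Omega=\Sigma\times S^{m+a}$, and write $v*e$ for the word $ve$ without
its first letter. Letters $b,d\in S$ act linearly on $\Q\Omega$ from the left
and from the right by
\[
  b\cdot(c,v)=([b]c,v),\qquad
  (c,v)\cdot d=\sum_{e:\ \phi(ve)=d}(c[e],v*e),
\]
where $(0,v)=0$. The two actions commute, and they extend to words. Let
$\pi:\Q\Omega\to\Q\Sigma$ forget the second component.

\begin{definition}
  A \emph{$k$-solution} is a map $\eta:S^k\to\NN\Omega$ such that
  \begin{itemize}
  \item[(S1)] $\eta(z)\cdot d=b\cdot\eta(z')$ whenever $b,d\in S$ and $zd=bz'$,
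  \item[(S2)] $\sum_{z\in S^k}\pi(\eta(z))=\alpha^{k+a}$.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lem:solution}
  If a $k$-solution exists, then $f$ is the slider of a rule of length $k+a+1$.
  If $f$ is a slider, then a $k$-solution exists for some $k$.
\end{lemma}

\begin{proof}
  Let $n=k+a$. Label each $w\in P_n$ with words $\out(w)\in S^k$ and
  $\inp(w)\in S^{m+a}$, which stand for the pending output and the latest input.
  Put
  \[
    \eta(z)=\sum_{\out(w)=z}([w],\inp(w)).
  \]
  The maps $\eta:S^k\to\NN\Omega$ obtained from labelings are exactly those that
  satisfy (S2). Each word in $P_{n+1}$ can be written as $we$ and as $bw'$, and
  accordingly it has two signatures,
  \[
    \bigl(\out(w)\,\phi(\inp(w)e),\ [we],\ \inp(w)*e\bigr)
    \quad\text{and}\quad
    \bigl(b\out(w'),\ [bw'],\ \inp(w')\bigr).
  \]
  Condition (S1) says that each triple occurs equally often as a first and as a
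  second signature. So a $k$-solution exists iff there are a labeling and a
  class-preserving permutation $\chi$ of $P_{n+1}$ such that $\chi(we)=bw'$
  implies
  \begin{equation}\label{eq:label}
    \inp(w')=\inp(w)*e,\qquad b\out(w')=\out(w)\,\phi(\inp(w)e).
  \end{equation}

  Given such a $\chi$, let $x$ represent $(y,z)$. Sliding in both directions
  from $x$ produces windows $w_i$, $i\in\Z$, with
  $\chi(w_iy_{i+n})=z_iw_{i+1}$. By~\eqref{eq:label} we have
  $\inp(w_i)=y_{[i+k-m,i+n)}$ and $\out(w_i)=z_{[i,i+k)}$, and hence
  $z_{i+k}=\phi(y_{[i+k-m,i+k+a]})$. So $z=f(y)$.

  Conversely, let $f$ be the slider of a rule $\chi$ on $[0,j]$, where we may
  assume $j\geq a$. Put $g=m+j$ and regard $\chi$ as a rule on $[-g,j]$. If $x$
  represents $(y,f(y))$, then $w=x_{[-g,j)}$ determines $y_{[-m,j)}$, because
  these cells do not change after $\xi^{-g}$ has been applied. Moreover
  $f(y)_{[-g,0)}=x_{[-g,0)}$. So
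  \[
    \out(w)=f(y)_{[-g,j-a)},\qquad \inp(w)=y_{[j-a-m,j)}
  \]
  is a well-defined labeling. It satisfies~\eqref{eq:label}, because
  $\sigma(\chi(x))$ represents $(\sigma y,\sigma f(y))$.
\end{proof}

\begin{theorem}\label{thm:sofic}
  Every slider on a sofic shift is the slider of a block rule of length
  $a+1+|\Sigma|(|S|^{m+a}+2)$. Given a sofic shift and a CA on it, it is
  decidable whether the CA is a slider.
\end{theorem}

\begin{proof}
  Let $\eta$ be a $k$-solution. Extend it to longer words by
  $\eta(uz)=u\cdot\eta(z)$ for $z\in S^k$. By (S1),
  \begin{equation}\label{eq:bimodule}
    \eta(bz)=b\cdot\eta(z)\qquad\text{and}\qquad\eta(zd)=\eta(z)\cdot d
  \end{equation}
  whenever $|z|\geq k$. Let $U\subseteq\Q\Omega$ be spanned by the differences
  $\eta(u)-\eta(u')$ with $u\equiv u'$ and $|u|,|u'|\geq k$. This space is
  invariant under the right action. Every word $v$ of length at least $k$
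  annihilates it, since
  \[
    \eta(u)\cdot v=u\cdot\eta(v)=u'\cdot\eta(v)=\eta(u')\cdot v .
  \]
  By Lemma~\ref{lem:nil}, every word of length $|\Omega|$ annihilates $U$.

  Every word $u$ with $|u|\geq|\Sigma|$ is equivalent to arbitrarily long words.
  This is clear if $u$ is forbidden. Otherwise two of its prefixes are
  equivalent, and we can pump. For $z=uv$ with $|u|\geq|\Sigma|$ and
  $|v|\geq|\Omega|$, choose $u'\equiv u$ with $|u'|\geq k$ and put
  \[
    \eta'(z)=\eta(u'v)\in\NN\Omega .
  \]
  This does not depend on $u'$, because $v$ annihilates $U$. It does not depend
  on where $z$ is cut, because $u'\equiv u$ implies $u'b\equiv ub$. So $\eta'$
  is defined on all words of length at least $k_1=|\Sigma|+|\Omega|$. It
  satisfies~\eqref{eq:bimodule}, and it equals $\eta$ on long words.

  For $j\geq k_1$ let $\delta_j=\alpha^{j+a}-\sum_{|z|=j}\pi(\eta'(z))$. Then
  $\delta_{j+1}=\alpha\delta_j$. For large $j$ we have $\delta_j=0$, by (S2)
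  and~\eqref{eq:bimodule} for $\eta$. Since $\Q\Sigma$ has dimension $|\Sigma|$,
  already $\delta_{k_1+|\Sigma|}=0$. So $\eta'$ restricts to a
  $(2|\Sigma|+|\Omega|)$-solution, and Lemma~\ref{lem:solution} gives the bound.
  Condition (S2) leaves finitely many candidates for such a solution, and all of
  them can be tested.
\end{proof}

\subsection{Higher dimensions}

Let $d\geq2$. We call the last coordinate of $\Z^d$ the \emph{height}, and we
order $\Z^d$ lexicographically with the height most significant. A block rule
is a map $\chi$ from $S^{[0,n]^d}$ to itself, where we may assume $n\geq1$. A
CA $f$ on $S^{\Z^d}$ is the \emph{sweeper} of $\chi$ if, for every $y$, the
result of applying $\chi$ at all positions of $[-t,t]^d$ in increasing order
tends to $f(y)$ as $t\to\infty$. For $d=1$ this would be the earlier
definition. The following takes the place of Lemma~\ref{lem:necessary}.

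\begin{lemma}\label{lem:count}
  Let $f$ be the sweeper of $\chi$, and let $\Lambda=[0,L)^{d-1}$. If $y$ is
  fixed at all heights $\geq n$ and arbitrary below, then $f(y)$ has at most
  $|S|^{n|\Lambda|+O(L^{d-2})}$ different restrictions to $\Lambda\times[0,n]$.
  The implied constant depends only on $n$ and $d$.
\end{lemma}

\begin{proof}
  Given $y$, take $t>L+2n$ so large that the sweep is correct on
  $\Lambda\times[0,n]$. When all positions of negative height have been
  processed, the heights $\geq n$ are still untouched. So only $n|\Lambda|$
  cells of the box $\Lambda\times[0,2n]$ are unknown at this moment. The
  contents of $\Lambda\times[0,n]$ are final once the heights $0,\dots,n$ have
  been processed. Only $O(L^{d-2})$ of these applications of $\chi$ straddle the
  boundary of the box. Their results and the unknown cells determine the
  outcome.
\end{proof}

We use Kari's plane-filling tiles, and the CA that he built from them to show
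that reversibility is undecidable~\cite{Kari94}. He constructed a finite tile
set $T$ with a local notion of validity, in which every tile points to one of
its four neighbors, with two properties. First, a valid tiling of the plane
exists. Second, in any arrangement of tiles, an infinite walk that follows the
arrows and visits only valid positions covers arbitrarily large squares. In
particular, such a walk is never a cycle.

\begin{theorem}\label{thm:undecidable}
  Let $d\geq2$. No algorithm accepts all $d$-dimensional CA that are sweepers of
  bijective block rules and rejects all those that are not sweepers of any block
  rule.
\end{theorem}

\begin{proof}
  It is undecidable whether a Wang tile set $W$ tiles the plane~\cite{Berger}.
  Given $W$, let $S_0=T\times W\times\{0,1\}$. We consider each plane parallel
  to the first and last axes separately. A cell $c$ is \emph{active} if both
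  tilings of its plane are valid at $c$, and $c^+$ is the cell to which it
  points. The CA $g$ keeps the tiles, and adds the bit of $c^+$ modulo $2$ to
  the bit of each active cell $c$. Let $g'$ be $g$ turned upside down, and let
  $f=g\times g'$, with alphabet $S=S_0^2$.

  Suppose that $W$ does not tile the plane. Then no infinite walk consists of
  active cells. Let the \emph{depth} of $c$ be the number of steps from $c$ to
  the first inactive cell. By compactness it is bounded by a constant $\ell$, so
  it can be read off nearby tiles. Let $e_d$ be the upward unit vector. At
  position $v$, let the rule update the cell $v+2je_d$ if this cell has depth
  $j$, successively for $j=1,\dots,\ell$. This rule is a product of involutions,
  and hence bijective. Every active cell $c$ is updated at exactly one position.
  If $c^+$ is active too, then it is updated at a position of greater height. So
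  $g$ is the sweeper of a translate of this rule. The same construction works
  for $g'$, and $f$ is the sweeper of a bijective rule.

  Now suppose that $W$ tiles the plane and that $f$ is the sweeper of a rule on
  $[0,n]^d$. There is a tile configuration in which all cells are active, and a
  walk in it covers arbitrarily large squares. So for one of $g$ and $g'$, say
  for $g$, some translate of this configuration contains a walk $c_0,\dots,c_k$
  that starts at height $n$, ends at height $-1$ and has heights in $[0,n)$ in
  between. We may assume that this walk and the cells that determine its
  activity lie in a column $[0,b)^{d-1}\times\Z$. Repeat this column
  periodically to get a tile configuration $\tau$, and let $L$ be a multiple of
  $b$.

  Fix the tiles outside $\Lambda\times[0,n)$ as in $\tau$, and set all bits at
  heights $\geq n$ to $0$. Choose the tiles in $\Lambda\times[0,n)$ arbitrarily,
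  and suppose that $j$ of the $(L/b)^{d-1}$ columns over $\Lambda$ still agree
  with $\tau$. We claim that the output bits on $\Lambda\times[0,n)$ and on the
  $j$ copies of $c_0$ in these columns can be prescribed freely. Indeed, on each
  of the $j$ copies of the walk, the outputs at $c_0,\dots,c_{k-1}$ are obtained
  by choosing the input bits at $c_1,\dots,c_k$ in turn. Set all other input
  bits outside $\Lambda\times[0,n)$ to $0$. Then choose the bit of each
  remaining cell $c$ so as to obtain its own output, treating an active $c$
  after $c^+$. This is possible because there are no cycles of active cells.

  Put $\varepsilon=|T\times W|^{-nb^{d-1}}$. Summing $2^{n|\Lambda|+j}$ over
  all choices of tiles, we see that $g$ produces at least
  \[
    |S_0|^{n|\Lambda|}\,(1+\varepsilon)^{(L/b)^{d-1}}
  \]
  patterns on $\Lambda\times[0,n]$. The same argument without the walks shows
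  that $g'$ produces at least $|S_0|^{n|\Lambda|}$ patterns. For large $L$ the
  product of these numbers exceeds the bound of Lemma~\ref{lem:count}. So $f$ is
  not a sweeper.
\end{proof}

\section{Future work and open problems}

On sofic shifts we have treated only bijective rules, and
Theorem~\ref{thm:sofic} gives an algorithm but no invariant like $f_*$. A
non-bijective rule may replace a word by one that has more contexts, and then
the linear equations (S1) are no longer available.

\begin{question}
  Is it decidable whether a CA on a sofic shift is a sweeper?
\end{question}

On a transitive SFT, Lemma~\ref{lem:exactsweeper} does not cover the block
lengths $n+1$ with $a\leq n<a+n_0$. For these one would have to understand when
a sweep can steer its window to the type of a residual.

Finally, Theorem~\ref{thm:undecidable} leaves room for general sufficient
conditions in higher dimensions, and Corollary~\ref{cor:full} suggests one.

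\begin{question}
  Is every non-surjective CA on $S^{\Z^d}$ a sweeper?
\end{question}

\begin{thebibliography}{99}

\bibitem{Berger} R.~Berger.
  The undecidability of the domino problem.
  \emph{Mem. Amer. Math. Soc.}, no.~66, 1966.

\bibitem{Boyle} M.~Boyle.
  Constraints on the degree of a sofic homomorphism and the induced
  multiplication of measures on unstable sets.
  \emph{Israel J. Math.}, 53:52--68, 1986.

\bibitem{BMT} M.~Boyle, B.~Marcus, and P.~Trow.
  Resolving maps and the dimension group for shifts of finite type.
  \emph{Mem. Amer. Math. Soc.}, no.~377, 1987.

\bibitem{CK} E.~Czeizler and J.~Kari.
  A tight linear bound on the neighborhood of inverse cellular automata.
  In \emph{Automata, Languages and Programming (ICALP 2005)}. Springer, 2005.

\bibitem{Hedlund} G.~A. Hedlund.
  Endomorphisms and automorphisms of the shift dynamical system.
  \emph{Math. Systems Theory}, 3:320--375, 1969.

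\bibitem{Kari94} J.~Kari.
  Reversibility and surjectivity problems of cellular automata.
  \emph{J. Comput. System Sci.}, 48:149--182, 1994.

\bibitem{Kari96} J.~Kari.
  Representation of reversible cellular automata with block permutations.
  \emph{Math. Systems Theory}, 29:47--61, 1996.

\bibitem{KSW} J.~Kari, V.~Salo, and T.~Worsch.
  Sequentializing cellular automata. arXiv:1802.06668, 2018.
  Journal version in \emph{Natural Computing}, doi:10.1007/s11047-019-09745-7.

\bibitem{Krieger} W.~Krieger.
  On dimension functions and topological Markov chains.
  \emph{Invent. Math.}, 56:239--250, 1980.

\bibitem{LM} D.~Lind and B.~Marcus.
  \emph{An Introduction to Symbolic Dynamics and Coding}.
  Cambridge University Press, 1995.

\bibitem{Salo} V.~Salo.
  Gate lattices and the stabilized automorphism group.
  arXiv:2204.00415, 2022.

\end{thebibliography}

\end{document}
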